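\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[]{The critical order for large time convergence in nonlocal Hamilton-Jacobi equations with superlinear gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.
We study the large time behavior of space-periodic solutions of nonlocal Hamilton-Jacobi equations with a convex superlinear Hamiltonian and $x$-dependent, arbitrarily degenerate L\'evy measures. We show that uniform convexity does not imply convergence, and we find the exact threshold. If the data are $\alpha$-H\"older continuous, solutions converge for operators of order $\sigma\le 1+\alpha/2$. For every larger order there is, in some dimension, an equation with a quadratic Hamiltonian and a Lipschitz L\'evy-It\^o operator which has a nonstationary time-periodic solution. For Lipschitz data the critical order is $3/2$. The obstruction is a deterministic motion of infinite speed produced by one-sided jumps. It disappears, at every order, for measures with density and for measures with a cancellation property.

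\section{Introduction}\label{sec:intro}

This paper is concerned with the behavior, as $t\to+\infty$, of solutions of degenerate nonlocal Hamilton-Jacobi equations on the torus. The equation under study is
\begin{equation}\label{eq:HJ}
\partial_t u-\I_x u(x,t)+H(x,Du)=0\quad\text{in }\T^N\times(0,+\infty),
\end{equation}
where $H$ is strictly convex and superlinear in the gradient, and
\begin{equation}\label{eq:Levy}
\I_\xi u(x)=\int_{\R^N}\big(u(x+z)-u(x)-Du(x)\cdot z\big)\,\nu_\xi(dz).
\end{equation}
We take the L\'evy measures $\nu_\xi$ supported in a fixed ball, which is no restriction on the torus (see \S\ref{ex:source}). They may be singular or nonsymmetric, and they may vanish on large sets.

Building on the optimal transport method of Guillen, Mou and \'Swi\k{e}ch \cite{GMS19}, Ciomaga, L\^e, Ley and Topp \cite{CLLT24} showed that the superlinear gradient term yields a comparison principle for such operators, whatever their order. Once the problem is well posed, the basic qualitative question is whether there is a constant $\bar c$ such that, for every solution,
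\begin{equation}\label{eq:conv}
u(\cdot,t)+\bar c\,t\ \text{ converges uniformly on $\T^N$ as }t\to+\infty.
\end{equation}
The limit then solves the ergodic problem $-\I_xv+H(x,Dv)=\bar c$.
\smallskip

For {\em first order equations}, strict convexity and coercivity imply \eqref{eq:conv}. This goes back to Fathi \cite{F98}, and was extended to nonsmooth Hamiltonians by Barles and Souganidis \cite{BS00} and by Davini and Siconolfi \cite{DS06}. The known mechanisms for failure are a lack of strict convexity \cite{BS00b} and a time-dependent Hamiltonian \cite{FM00}. For {\em degenerate second order equations} with smooth data and a uniformly convex Hamiltonian, \eqref{eq:conv} was proved by Cagnetti, Gomes, Mitake and Tran \cite{CGMT15}; see also Ley and Nguyen \cite{LN14}.

For {\em nonlocal equations}, convergence was obtained by Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI14}, by Barles, Koike, Ley and Topp \cite{BKLT15}, and by Barles, Ley and Topp \cite{BLT17}. These works rely on a strong maximum principle such as that of \cite{C12}, and therefore on a nondegeneracy or covering condition. The local theory suggests that convexity should replace this condition.
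\smallskip

Our main result is that it does so exactly up to a critical order. Consider the model equation
\begin{equation}\label{eq:model}
\partial_tu-\int\big(u(x+j(x,z))-u(x)-Du\cdot j(x,z)\big)\nu(dz)-b(x)\cdot Du+|Du|^2=f(x),
\end{equation}
where $|j(x,z)|\le C|z|$, $|j(x,z)-j(y,z)|\le C|z||x-y|$, the drift $b$ is Lipschitz, $f\in C^{0,\alpha}$ with $0<\alpha\le1$, and $\int|z|^\sigma\nu(dz)<\infty$. We prove that \eqref{eq:conv} holds for all such equations, in all dimensions, if and only if
\[
\sigma\le 1+\frac\alpha2 .
\]
Above this threshold we construct time-periodic solutions (Theorem \ref{thm.periodic}). Thus convergence can fail for an autonomous equation with a quadratic Hamiltonian and Lipschitz coefficients. At the threshold and below it, convergence holds for general L\'evy measures and general uniformly convex Hamiltonians (Theorem \ref{thm.critical}).

We also identify two structures which restore convergence at every order (Theorem \ref{thm.any}). The first is the existence of a density. It gives \eqref{eq:conv} under the assumptions of \cite{CLLT24} and mere strict convexity, with no Lipschitz bound on the solutions. The second is a cancellation property, which holds for instance for symmetric measures.
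\smallskip

Here is the idea behind the threshold. Let $U$ be a solution defined for all times and $v$ a stationary subsolution. On the set where optimal trajectories accumulate, convexity forces $U-v$ to be unchanged by jumps and to have zero gradient. If $U$ is not stationary there, then $U(\cdot,t)-v$ is nonconstant on a set of critical points, as in Whitney's example \cite{W35}. Questions of this Sard type are familiar from the study of the quotient Aubry set, see \cite{FFR09}. With $\alpha$-H\"older data, $U-v$ is flat to order $1+\alpha/2$. On the other hand, the compensator of one-sided jumps of order $\sigma$ can carry a trajectory a distance $h^{1/\sigma}$ in time $h$. A time oscillation can survive when $h^{(1+\alpha/2)/\sigma}\gg h$. To realize it, we build a system of nested, rapidly rotating circles, on which the jump process moves at random while its position records the time exactly.

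The positive results use only viscosity arguments. We borrow the scaling $u\mapsto\mu u$ and the couplings from \cite{BLT17,CLLT24,GMS19}, the shaking of coefficients from Krylov \cite{K00}, and the use of strict convexity as a gain from \cite{BS00,CGMT15}. Our calibrated sets play the role of the Aubry set of \cite{F98,DS06}. We also need a Lipschitz bound. In \cite{CLLT26} such a bound is derived from a weak ellipticity condition; here it is derived from uniform convexity.
\medskip

Section \S\ref{sec:assumptions} contains the assumptions and the statements. The periodic solutions are constructed in Section \S\ref{sec:periodic}, and convergence up to the critical order is proved in Section \S\ref{sec:conv}. Section \S\ref{sec:ext} treats operators of any order, and Section \S\ref{sec:examples} gives examples. The regularization lemmas and a priori estimates are proved in the Appendix.

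\section{Assumptions and main results}\label{sec:assumptions}

\subsection{Notations}
Functions and subsets of $\T^N=\R^N/\Z^N$ are identified with their periodic lifts. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\fint$ for averages, and $\langle x\rangle_\delta=(\delta^2+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants which may change from line to line. We set $\I\phi(x)=\I_x\phi(x)$ and
\[
F[\phi]=\partial_t\phi-\I\phi+H(x,D\phi).
\]
Note that $F$ is convex in $\phi$. For $K\subset\T^N\times\R$ we put $K_t=\{x:(x,t)\in K\}$.

\subsection{A transport cost between L\'evy measures}
As in \cite{GMS19,CLLT24}, a coupling of $\nu$ and $\nu'$ is a positive measure $\gamma$ on $\R^N\times\R^N$ whose marginals agree with $\nu$ and $\nu'$ away from the origin. For $r>0$, define
\[
\ell_r(z)=\min\Big(\frac{|z|^2}{r},|z|\Big),\qquad \mathcal T_r(\nu,\nu')=\inf_\gamma\int\ell_r(z-z')\,d\gamma(z,z').
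\]
If $W_2$ denotes the quadratic transport distance and $R\ge1$, then
\begin{equation}\label{eq:T}
\mathcal T_r\le \frac{W_2^2}{r},\qquad \mathcal T_r(\nu,\nu')\le\int\ell_r\,d|\nu-\nu'|,\qquad \mathcal T_r\le R\,\mathcal T_{Rr}.
\end{equation}
For the second bound, keep the common mass fixed and couple the rest with the origin.

\subsection{Assumptions}
Let $\omega$ be a bounded, concave modulus of continuity, positive on $(0,\infty)$. In particular $\omega(Rr)\le R\omega(r)$ for $R\ge1$. The following four conditions are {\em standing assumptions}.
\begin{itemize}
\item[(M1)] The measures $(\nu_x)_{x\in\T^N}$ do not charge the origin, are supported in a fixed ball, and satisfy $\sup_x\int|z|^2\nu_x(dz)<\infty$.
\item[(M2)] $\mathcal T_r(\nu_x,\nu_y)\le\omega(r)$ whenever $|x-y|\le r$.
\item[(H1)] $H\in C(\T^N\times\R^N)$ is strictly convex in $p$, and for some $m>1$,
\[c|p|^m-C\le H(x,p)\le C(1+|p|^m).\]
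\item[(H2)] $|H(x,p)-H(y,p)|\le\omega(|x-y|)(1+|p|^m)$.
\end{itemize}
By (M1) and (M2), the map $x\mapsto\nu_x$ is continuous for $W_2$. Hence $x\mapsto\int|z|^2\nu_x(dz)$ is continuous, and so is $\I\phi$ for smooth $\phi$.

The next two conditions, where $0<\alpha\le1$ and $0<\sigma\le2$, measure the regularity of the data and the order of the operator.
\begin{itemize}
\item[(R$_\alpha$)] $\omega(r)\le Cr^\alpha$, and for all $x,p,q$,
\[
\tfrac12H(x,p)+\tfrac12H(x,q)-H\big(x,\tfrac{p+q}2\big)\ge c\,(1+|p|+|q|)^{m-2}|p-q|^2 .
\]
\item[(O$_\sigma$)] $\displaystyle\lim_{r\to0}\ \sup_x\int_{B_r}|z|^\sigma\nu_x(dz)=0$.
\end{itemize}
Finally, we introduce a cancellation condition, which only concerns the directions of finite variation.
\begin{itemize}
\item[(C)] There is a constant $C$ such that $\big|\int p\cdot z\,\nu_x(dz)\big|\le C|p|$ for all $(x,p)$ for which $z\mapsto p\cdot z$ is $\nu_x$-integrable.
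\end{itemize}

\subsection{Main results}
Extrema on $\T^N\times\R$ are understood to be global in $x$ and local in $t$. By a small smooth perturbation of the test function, they may be assumed strict.

\begin{definition}[Viscosity solution]
Let $G\in C(\T^N\times\R^N)$. A locally bounded upper semicontinuous function $u$ is a {\em subsolution with Hamiltonian $G$} if $\partial_t\phi-\I\phi+G(x,D\phi)\le0$ at every maximum point of $u-\phi$, for every smooth $\phi$. Supersolutions are defined symmetrically, and a solution is both. If $G$ is not specified, then $G=H$.
\end{definition}

We use two standard facts. The first is the pointwise form of the definition, see \cite{BI08}. Suppose that a subsolution satisfies $u(y+z,s+\tau)\le u(y,s)+p\cdot z+a\tau+O(|z|^2+\tau^2)$ for small $(z,\tau)$. Then the integral below converges absolutely, and
\begin{equation}\label{eq:pointwise}
a-\int\big(u(y+z,s)-u(y,s)-p\cdot z\big)\nu_y(dz)+G(y,p)\le0.
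\end{equation}
This follows by testing with smooth functions which decrease to $u$. The symmetric statement holds for supersolutions. Second, let $\mathsf m$ be a lower semicontinuous function on an open interval, with values in $(-\infty,+\infty]$. If $\mathsf m'\ge-C$ in the viscosity sense wherever $\mathsf m$ is finite, then
\begin{equation}\label{eq:mono}
\mathsf m(t-h)\le \mathsf m(t)+Ch\quad\text{for }h>0.
\end{equation}

The following proposition is proved in the Appendix. Its first part is a variant of the results of \cite{CLLT24}.

\begin{prop}[Well-posedness and a priori bounds]\label{prop.basic}$\;$
\begin{itemize}
\item[(i)] The comparison principle holds for \eqref{eq:HJ}, and each $u_0\in C(\T^N)$ is the initial datum of a unique continuous solution $S_tu_0$. The maps $S_t$ are nonexpansive in the sup norm. If $u_0$ is smooth, then $S_tu_0$ is Lipschitz in $t$, uniformly in $x$.
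\item[(ii)] There is $\bar c\in\R$ such that, for every $u_0$, the function $S_tu_0+\bar ct$ is bounded and uniformly continuous on $\T^N\times[0,\infty)$.
\item[(iii)] Under {\rm(R$_\alpha$)}, every bounded, uniformly continuous solution on $\T^N\times\R$ is Lipschitz in $x$. The constant depends only on the data and on the bound and the modulus of continuity of the solution.
\end{itemize}
\end{prop}

The next two theorems determine the critical order.

\begin{theorem}[Periodic solutions above the critical order]\label{thm.periodic}
Let $0<\alpha\le1$ and $1+\alpha/2<\sigma\le2$. There exist a dimension $N$, a measure $\nu$ on $(0,1)$ with $\int z^\sigma\nu(dz)<\infty$, a function $j:\T^N\times(0,1)\to\R^N$ with
\[
|j(x,z)|\le z,\qquad |j(x,z)-j(y,z)|\le3z|x-y|,
\]
a Lipschitz vector field $b$, and $f\in C^{0,\alpha}(\T^N)$, such that \eqref{eq:model} has a nonstationary time-periodic solution. This equation satisfies the standing assumptions, {\rm(R$_\alpha$)} and {\rm(O$_\sigma$)}.
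\end{theorem}

\begin{theorem}[Convergence up to the critical order]\label{thm.critical}
Assume {\rm(R$_\alpha$)} and {\rm(O$_\sigma$)} with $\sigma\le1+\alpha/2$. Then \eqref{eq:conv} holds for every $u_0\in C(\T^N)$.
\end{theorem}

\begin{theorem}[Convergence at every order]\label{thm.any}
Assume one of the following conditions.
\begin{itemize}
\item[(i)] Every nonzero $\nu_x$ has a nonzero absolutely continuous part.
\item[(ii)] Condition {\rm(C)} holds, and {\rm(R$_\alpha$)} holds for some $\alpha>0$.
\end{itemize}
Then \eqref{eq:conv} holds for every $u_0\in C(\T^N)$.
\end{theorem}

\section{Proof of the existence of periodic solutions (Theorem \ref{thm.periodic})}\label{sec:periodic}

We first build a compact set $\A$ with a phase function that is flat to order $\kappa:=1+\alpha/2$. We then define a jump process on $\A$ along which the phase grows at unit speed. Finally we choose $f$ so that this process is optimal.

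Choose $\beta,\gamma$ with $\kappa<\beta<\sigma$ and $1/\sigma<\gamma<1/\beta$, and set
\[
q=\frac{1-1/\beta}{1-1/\kappa}>1.
\]
Fix an integer $P$ such that
\begin{equation}\label{eq:P}
q^P(1/\beta-\gamma)>q+1/\beta-1.
\end{equation}
Let $N=2P$ and identify $\R^N$ with $\mathbb C^P$. Let $e_n$ be the canonical basis vector of $\mathbb C^P$ whose index is $n$ modulo $P$. For a large parameter $a$ and $n\ge1$, put
\[
k_n=2^{\lceil aq^n\rceil},\quad M_n=\lceil k_n^\gamma\rceil,\quad\theta_n=\frac{2\pi}{M_n},\quad\delta_n=k_n^{-1/\beta},\quad r_n=M_n\delta_n,\quad V_n=k_n\delta_n .
\]
At level $n$, a point on a circle of radius $r_n$ will jump by the angle $\theta_n$ at rate $k_n$. Between jumps, it will rotate backwards with speed $2\pi V_n$.

Each of these quantities is a power of $2^{aq^n}$, up to factors bounded above and below independently of $a$ and $n$. We can therefore fix $a$ so large that $(\theta_n)$ is strictly decreasing in $(0,1)$ and
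\begin{equation}\label{eq:par}
r_1\le\tfrac1{10},\qquad r_{n+1}\le\tfrac12r_n,\qquad V_{n+1}\ge8V_n,\qquad 8r_{n+P}\le V_n/k_{n+1}.
\end{equation}
The last inequality uses \eqref{eq:P}. By the choice of $q$ and $\gamma$, we also have
\begin{equation}\label{eq:par2}
V_n\ge c\,k_{n+1}^{1-1/\kappa},\qquad \sum_nk_n\theta_n^2\le\sum_nk_n\theta_n^\sigma<\infty.
\end{equation}

Let $T=1/k_1$, and note that $k_1$ divides every $k_n$. Let $\mathcal S$ be the set of complex sequences $\mathbf y=(y_n)_{n\ge1}$ for which there is $\varphi\in\R/T\Z$ with
\begin{equation}\label{eq:S}
(y_n/r_n)^{M_n}=e^{-2\pi ik_n\varphi}\quad\text{for all }n.
\end{equation}
The {\em phase} $\varphi$ is determined by $y_1$. Set $\Pi\mathbf y=\sum_ny_ne_n$.

\begin{lemma}[Flatness of the phase]\label{lem.geom}
Let $\mathbf y,\mathbf y'\in\mathcal S$, and let $h\in[0,T/2]$ be the distance between their phases. Then
\[
\sup_n|y_n-y_n'|\le2|\Pi\mathbf y-\Pi\mathbf y'|\qquad\text{and}\qquad h\le C|\Pi\mathbf y-\Pi\mathbf y'|^\kappa .
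\]
\end{lemma}

\begin{proof}
Assume $\mathbf y\ne\mathbf y'$ and write $d_n=|y_n-y_n'|$. Let $n_*\ge1$ be the last index with $k_nh\le1/2$, with $n_*=\infty$ if $h=0$.

For $n\le n_*$, the angle between $y_n$ and $y_n'$ equals $\theta_n\dist(l_n\pm k_nh,M_n\Z)$ for some integer $l_n$. Call $n$ {\em aligned} if $l_n\in M_n\Z$. The distance just written equals $k_nh$ when $n$ is aligned, and is at least $1/2$ otherwise. A chord is between $2/\pi$ and $1$ times its shorter arc, and $r_n\theta_n=2\pi\delta_n$. Hence, for $n\le n_*$,
\[
d_n\ge4V_nh,\qquad d_n\le2\pi V_nh\ \text{ if $n$ is aligned},\qquad d_n\ge2\delta_n\ \text{ otherwise}.
\]
Let $n_0$ be the first nonaligned index $n\le n_*$, or $n_0=n_*$ if there is none. It is finite since $\mathbf y\ne\mathbf y'$. In both cases $d_{n_0}\ge2V_{n_0}/k_{n_0+1}$. By \eqref{eq:par},
\[
\sum_{n<n_0}d_n\le\frac{2\pi}7V_{n_0}h\le\frac{d_{n_0}}4,\qquad \sum_{n\ge n_0+P}d_n\le4r_{n_0+P}\le\frac{d_{n_0}}4 .
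\]
In particular, $\sup_nd_n$ is attained among the indices $n_0,\dots,n_0+P-1$. These levels lie in mutually orthogonal planes, so
\[
|\Pi\mathbf y-\Pi\mathbf y'|\ge\sup_nd_n-\tfrac12d_{n_0}\ge\tfrac12\sup_nd_n.
\]
Finally, if $h>0$, then $k_{n_*+1}>1/(2h)$, and \eqref{eq:par2} gives $d_{n_*}\ge4V_{n_*}h\ge c\,h^{1/\kappa}$.
\end{proof}

Thus $\Pi$ is injective, and its image is a compact subset of $\overline{B}_{1/5}$. Put $\A=\Pi(\mathcal S)+\Z^N$. We regard $\varphi$ and the $y_n$ as periodic functions on $\A$. The translates of $\Pi(\mathcal S)$ are at distance at least $3/5$ from one another, so both estimates of Lemma \ref{lem.geom} hold on all of $\A$.

Extend the real and imaginary parts of $y_n$ by McShane's formula, and project onto the disc of radius $r_n$. This gives $3$-Lipschitz functions $y_n:\T^N\to\mathbb C$ with $|y_n|\le r_n$. Let $\nu$ be the atomic measure with mass $k_n$ at $\theta_n$, and define
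\[
j(x,\theta_n)=(e^{i\theta_n}-1)\,y_n(x)\,e_n,\qquad b(x)=\sum_nk_n(e^{i\theta_n}-1-i\theta_n)\,y_n(x)\,e_n ,
\]
with $j(x,z)=0$ for all other $z$. By \eqref{eq:par2}, $\nu$, $j$ and $b$ have the properties stated in the theorem. Let $\I$ be the corresponding operator. It satisfies (M1), (M2) with $\omega(r)\le Cr$, and (O$_\sigma$); see \S\ref{ex:LI}.

Let $(\mathsf N_n)$ be independent Poisson processes with rates $k_n$, and $\widetilde{\mathsf N}_n(s)=\mathsf N_n(s)-k_ns$. The equation
\begin{equation}\label{eq:SDE}
dX_s=b(X_s)\,ds+\sum_nj(X_{s-},\theta_n)\,d\widetilde{\mathsf N}_n(s),\qquad X_0=x,
\end{equation}
has Lipschitz coefficients. It therefore has a unique strong solution $X^x$, Dynkin's formula holds with the generator $\I+b\cdot D$, and
\begin{equation}\label{eq:L2}
\E|X_s^x-X_s^y|^2\le e^{Cs}|x-y|^2 ;
\end{equation}
see \cite[Chapter 6]{A09}.

\begin{lemma}[The phase is a clock]\label{lem.clock}
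If $x\in\A$, then almost surely $X_s^x\in\A$ and $\varphi(X_s^x)=\varphi(x)+s$ for all $s\ge0$.
\end{lemma}

\begin{proof}
By periodicity we may assume $x=\Pi\mathbf y$. Set $Y_n(s)=y_ne^{i\theta_n\widetilde{\mathsf N}_n(s)}$. Since $M_n\theta_n=2\pi$ and $\mathsf N_n$ is integer valued, $\mathbf Y(s)$ satisfies \eqref{eq:S} with phase $\varphi(x)+s$. Moreover,
\[
dY_n(s)=(e^{i\theta_n}-1)Y_n(s-)\,d\widetilde{\mathsf N}_n(s)+k_n(e^{i\theta_n}-1-i\theta_n)Y_n(s)\,ds .
\]
Multiply by $e_n$ and sum; the martingale parts converge in $L^2$. Since $y_n(\Pi\mathbf Y)=Y_n$, the process $\Pi\mathbf Y$ solves \eqref{eq:SDE}.
\end{proof}

Let $g(t)=\eps\cos(2\pi t/T)$. By Lemma \ref{lem.geom}, we can fix $\eps>0$ such that
\[
|g(\varphi(y)+t)-g(\varphi(y')+t)|\le\tfrac14|y-y'|^\kappa\quad\text{for }y,y'\in\A,\ t\in\R .
\]
Define the continuous function
\[
\underline u(x,t)=\max_{y\in\A}\big\{g(\varphi(y)+t)-|x-y|^\kappa\big\},
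\]
which is periodic in $x$ and $T$-periodic in $t$. Write $d(x)=\dist(x,\A)$.

\begin{lemma}[A periodic subsolution]\label{lem.sub}
We have $\underline u(x,t)=g(\varphi(x)+t)$ for $x\in\A$. If $\Lambda$ is large enough, then $\underline u$ is a subsolution of \eqref{eq:model} with $f=\Lambda d^\alpha$.
\end{lemma}

\begin{proof}
Let $y$ be a maximizer at $(x,t)$. Comparing $y$ with a point of $\A$ closest to $x$, we find
\[
|x-y|^\kappa\le d^\kappa+\tfrac14(|x-y|+d)^\kappa\le\tfrac32d^\kappa+\tfrac12|x-y|^\kappa .
\]
Hence $|x-y|\le3d(x)$, which proves the first assertion.

Let a smooth $\psi$ touch $\underline u$ from above at $(x,t)$. Then $|D\psi(x,t)|=\kappa|x-y|^{\kappa-1}$. For small $s>0$, use $X_s^y\in\A$ as a competitor in the definition of $\underline u(X_s^x,t-s)$. By Lemma \ref{lem.clock}, \eqref{eq:L2} and Jensen's inequality,
\[
\E\,\psi(X_s^x,t-s)\ge g(\varphi(y)+t)-\E|X_s^x-X_s^y|^\kappa\ge\psi(x,t)-(e^{Cs}-1)|x-y|^\kappa .
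\]
Divide by $s$ and let $s\to0$. We obtain, at $(x,t)$,
\[
\partial_t\psi-\I\psi-b\cdot D\psi+|D\psi|^2\le C\big(d^\kappa+d^{2\kappa-2}\big)\le\Lambda d^\alpha,
\]
because $d$ is bounded and $2\kappa-2=\alpha\le\kappa$.
\end{proof}

We now conclude. The Hamiltonian $H=|p|^2-b\cdot p-f$ satisfies (H1), (H2) and (R$_\alpha$). Let $u$ be the solution with initial datum $\underline u(\cdot,0)$. By comparison, $u\ge\underline u$.

For the reverse inequality on $\A$, fix $x\in\A$ and $0<\eta<t$. Lemma \ref{lem.smooth}(i) provides smooth functions $u_k$, converging uniformly to $u$ on $\T^N\times[\eta,t]$, with
\[
\partial_tu_k-\I u_k-b\cdot Du_k\le f+1/k.
\]
Since $f(X_s^x)=0$, Dynkin's formula gives $u_k(x,t)\le\E\,u_k(X^x_{t-\eta},\eta)+t/k$. Letting $k\to\infty$ and then $\eta\to0$, we get
\[
u(x,t)\le\E\,g(\varphi(X_t^x))=g(\varphi(x)+t).
\]
Therefore $u(x,t)=g(\varphi(x)+t)$ on $\A$.

It follows that $\bar c=0$, so $u$ is bounded and uniformly continuous. Also $u(\cdot,T)\ge\underline u(\cdot,T)=u(\cdot,0)$. By comparison, the functions $u(\cdot,\cdot+nT)$ increase with $n$, and they converge locally uniformly to a $T$-periodic solution. This solution equals $g(\varphi(x)+t)$ on $\A$, so it is not stationary.
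\hfill$\Box$

\begin{remark}
The dimension in this construction tends to infinity as $\sigma\downarrow1+\alpha/2$. We do not determine the critical order in a fixed dimension. On the other hand, if $\sigma>1$ is fixed and $\alpha$ is small, then $q$ is large and \eqref{eq:P} holds with $P=2$. So on $\T^4$, convergence can fail at every order larger than one, with H\"older continuous $f$.
\end{remark}

\section{Proof of convergence up to the critical order (Theorem \ref{thm.critical})}\label{sec:conv}

We begin with a reduction which uses only the standing assumptions. It will also serve in Section \S\ref{sec:ext}.

Since $S_t$ is nonexpansive, we may assume that $u_0$ is smooth. Replacing $H$ by $H-\bar c$, we may assume $\bar c=0$. Let $\Omega$ be the set of locally uniform limits on $\T^N\times\R$ of $u(\cdot,\cdot+t_n)$, where $t_n\to\infty$. By Proposition \ref{prop.basic}, $\Omega$ is a nonempty compact set of solutions, invariant under time shifts. Its elements share a bound, a modulus of continuity, and a Lipschitz constant in $t$. The function
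\[
v(x)=\max_{U\in\Omega}U(x,0)
\]
is a continuous stationary subsolution, being the maximum of this family at every time. Fix $\tau\in\R$ and set
\[
M=\max\{U(x,\tau)-U(x,0):x\in\T^N,\ U\in\Omega\}.
\]
It suffices to prove that $M=0$. Indeed, as $\tau$ is arbitrary, every element of $\Omega$ is then stationary, and nonexpansiveness yields \eqref{eq:conv}.

We say that a closed set $K\subset\T^N\times\R$ is {\em calibrated} for $U\in\Omega$ if, for every smooth $\phi$, we have $F[\phi]\ge0$ at each minimum point of the restriction of $U-\phi$ to $K$.

\begin{lemma}[A calibrated set]\label{lem.K}
There exist $U\in\Omega$, a nonempty set $K$ calibrated for $U$, and $g\in C(\R)$ with $g(\tau)-g(0)=M$, such that
\begin{equation}\label{eq:g}
U(x,t+s)-v(x)=g(s)\quad\text{for all }(x,t)\in K,\ s\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The whole space is calibrated for every $U\in\Omega$. A decreasing intersection of calibrated sets is calibrated, by the stability of strict minima.

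Next, let $K$ be calibrated for $U$, and let $V$ be a bounded, uniformly continuous subsolution with $U-V\ge0$ on $K$. We claim that $K'=K\cap\{U=V\}$ is calibrated. Suppose that $U-\phi$ has a strict minimum on $K'$ at $(x_0,t_0)$. By Lemma \ref{lem.smooth}(i), there are smooth $V_k$ with $|V_k-V|\le k^{-2}$ and $F[V_k]\le k^{-2}$. The function
\[
U-\phi+k(U-V_k)=(1+k)(U-\phi_k),\qquad \phi_k=\frac{\phi+kV_k}{1+k},
\]
has minima on $K$ at points converging to $(x_0,t_0)$. At these points, convexity gives $0\le(1+k)F[\phi_k]\le F[\phi]+1/k$. The claim follows.

Let $(s_n)_{n\ge2}$ be dense in $\R$. On the compact space $Y_0=\T^N\times\Omega$, consider the continuous functions
\[
f_0=U(x,0)-U(x,\tau),\qquad f_1=U(x,0)-v(x),\qquad f_n=U(x,0)-U(x,s_n)\quad(n\ge2).
\]
Let $Y_{n+1}$ be the set of minimizers of $f_n$ on $Y_n$, and let
\[
K^n(U)=\{(x,t):(x,U(\cdot,\cdot+t))\in Y_n\}.
\]
Apply the claim with $V$ equal to $v$ or to a time shift of $U$, plus the constant $\min_{Y_n}f_n$. By induction, every $K^n(U)$ is calibrated for $U$.

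Choose $(x,U)\in\bigcap_nY_n$ and set $K=\bigcap_nK^n(U)$. This set is nonempty and calibrated. All the $f_n$ are constant on $\bigcap_n Y_n$, and $f_0=-M$ there. This gives \eqref{eq:g} and $g(\tau)-g(0)=M$.
\end{proof}

We fix $U$, $K$ and $g$, and we must show that $g$ is constant. Minimizing $U-\phi+\eta\langle t\rangle_1$ over $K$ and letting $\eta\to0$, we see that
\begin{equation}\label{eq:supF}
\sup_KF[\phi]\ge0\quad\text{for every bounded smooth }\phi.
\end{equation}
Let $\zeta\in C_c^\infty(\R)$ be nonnegative with integral one, and put $\widetilde U=\int U(\cdot,\cdot+s)\zeta(s)\,ds$. By \eqref{eq:g},
\begin{equation}\label{eq:g01}
\widetilde U-v=g_0:=\int g\zeta\qquad\text{and}\qquad\partial_t\widetilde U=g_1:=-\int g\zeta'\qquad\text{on }K .
\end{equation}
As $\zeta$ is arbitrary, {\em it is enough to prove that $g_1=0$}.
\medskip

For the rest of this section we assume (R$_\alpha$). Then the elements of $\Omega$, and hence $v$, are uniformly Lipschitz. Apply Lemma \ref{lem.smooth}(ii) to $U$ and $v$, and average the approximation of $U$ in time against $\zeta$. We obtain smooth functions $u_\delta(x,t)$ and $v_\delta(x)$, with uniformly bounded gradients, such that
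\begin{gather}
|u_\delta-\widetilde U|+|\partial_tu_\delta-\partial_t\widetilde U|+|v_\delta-v|\le C\delta,\label{eq:app1}\\
F[u_\delta(\cdot+\xi,\cdot)],\ F[v_\delta(\cdot+\xi)]\le CR^2\omega(\delta)\quad\text{for }|\xi|\le R\delta,\ R\ge1.\label{eq:app2}
\end{gather}
Write $w_\delta=u_\delta-v_\delta$ and
\[
\Psi_R(x,t)=\fint_{B_{R\delta}(x)}\frac{u_\delta(y,t)+v_\delta(y)}2\,dy .
\]
Jensen's inequality, \eqref{eq:app2} and uniform convexity give
\begin{equation}\label{eq:gain}
F[\Psi_R](x,t)\le CR^2\omega(\delta)-c\fint_{B_{R\delta}(x)}|Dw_\delta(y,t)|^2dy .
\end{equation}
Let $\bar u$ and $\bar v$ be the mollifications in $x$ of $u_\delta$ and $v_\delta$ at scale $\delta$. Put $\bar w=\bar u-\bar v$ and
\[
\Gamma(x,t)=\int\big(\bar w(x+z,t)-\bar w(x,t)\big)^2\nu_x(dz).
\]

\begin{lemma}[Estimates at a point of $K$]\label{lem.point}
For every $\delta\in(0,1)$ there is a point $(x,t)\in K$ at which
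\[
|F[\bar u]|+|F[\bar v]|+\frac\Gamma\delta\le C\omega(\delta),\qquad\sup_{B_\delta(x)\times\{t\}}\big(|D\bar w|+\delta|D^2\bar w|\big)\le C\omega(\delta)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:app2} and convexity, $F[\bar u]$ and $F[\bar v]$ are at most $C\omega(\delta)$. By \eqref{eq:g01} and \eqref{eq:app1}, there is $C_1$ such that $|\bar w-g_0|\le C_1\delta$ on $K$. Set
\[
\Phi=\frac{\bar u+\bar v}2+\frac{(\bar w-g_0)^2}{8C_1\delta},\qquad\lambda=\frac12+\frac{\bar w-g_0}{4C_1\delta}.
\]
We have $D\Phi=\lambda D\bar u+(1-\lambda)D\bar v$, and likewise for $\partial_t\Phi$. Moreover $\I\big[(\bar w-g_0)^2\big]=2(\bar w-g_0)\I\bar w+\Gamma$. On $K$ we have $\lambda\in[\frac14,\frac34]$, so
\begin{equation}\label{eq:gain2}
F[\Phi]\le\lambda F[\bar u]+(1-\lambda)F[\bar v]-\frac{\Gamma}{8C_1\delta}\quad\text{on }K.
\end{equation}
By \eqref{eq:supF} applied to $(\Phi+\Psi_2)/2$, there is $(x,t)\in K$ where $F[\Phi]+F[\Psi_2]\ge-\omega(\delta)$. Every term on the right-hand sides of \eqref{eq:gain} with $R=2$ and of \eqref{eq:gain2} is at most $C\omega(\delta)$. Hence each of them is also at least $-C\omega(\delta)$ at this point.

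This proves the first estimate, and also $\fint_{B_{2\delta}(x)}|Dw_\delta|^2\le C\omega(\delta)$. The second estimate follows because $D\bar w$ is the mollification of $Dw_\delta$ at scale $\delta$.
\end{proof}

We can now finish the proof. Let $\Theta(\delta)=\sup_x\int\ell_\delta(z)\,\nu_x(dz)$, so that $\nu_x(B_\delta^c)\le\Theta(\delta)/\delta$. At the point given by Lemma \ref{lem.point}, use Taylor's formula on $B_\delta$ and the Cauchy-Schwarz inequality on $B_\delta^c$:
\begin{align*}
|\I\bar w|&\le C\omega(\delta)^{1/2}\int_{B_\delta}\frac{|z|^2}\delta\,\nu_x(dz)+|D\bar w|\int_{B_\delta^c}|z|\,\nu_x(dz)+\big(\Gamma\,\nu_x(B_\delta^c)\big)^{1/2}\\
&\le C\omega(\delta)^{1/2}\big(1+\Theta(\delta)\big).
\end{align*}
On the other hand,
\[
\partial_t\bar w=F[\bar u]-F[\bar v]+\I\bar w-H(x,D\bar u)+H(x,D\bar v).
\]
The Hamiltonian is locally Lipschitz in $p$, and $|\partial_t\bar w-g_1|\le C\delta$ on $K$. Therefore
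\begin{equation}\label{eq:final}
|g_1|\le C\delta+C\delta^{\alpha/2}\big(1+\Theta(\delta)\big).
\end{equation}
We may assume $\sigma=1+\alpha/2$, since (O$_\sigma$) becomes weaker as $\sigma$ increases. As $\ell_\delta(z)\le\delta^{1-\sigma}|z|^\sigma$, we have for every $r>0$
\[
\delta^{\alpha/2}\Theta(\delta)\le\sup_x\int_{B_r}|z|^\sigma\nu_x(dz)+\frac{C\delta^{\alpha/2}}r .
\]
Letting $\delta\to0$ and then $r\to0$ in \eqref{eq:final} gives $g_1=0$.
\hfill$\Box$

\section{Extensions to operators of any order}\label{sec:ext}

In this section we prove Theorem \ref{thm.any}. We keep the objects $U,v,K,g,\widetilde U,g_0,g_1$ of Section \S\ref{sec:conv}. The following lemma is a form of the propagation of extrema along jumps, as in \cite{C12}.

\begin{lemma}[Invariance under jumps]\label{lem.jump}
If $(x,t)\in K$, then $x+z\in K_t$ for $\nu_x$-almost every $z$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and vanish near $K$. If $U-\phi$ has a minimum on $K$ at $(x,t)$, then so does $U-\phi-k\psi$. Hence $F[\phi]-k\I\psi\ge0$ at $(x,t)$ for all $k>0$, which forces
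\[
\I\psi(x,t)=\int\psi(x+z,t)\,\nu_x(dz)=0.
\]
By penalization, such minimum points are dense in $K$. Since $\I\psi$ is continuous, it vanishes on all of $K$. We conclude by using countably many $\psi$ whose positivity sets cover the complement of $K$.
\end{proof}

\subsection{Measures with an absolutely continuous part}

\begin{proof}[Proof of Theorem \ref{thm.any}(i)]
The set $\mathcal U=\{x:\nu_x\ne0\}$ is open. We distinguish two cases.

{\em Case 1: there is $(x_0,t_0)\in K$ with $x_0\in\mathcal U$.} Choose a smooth $\psi\ge0$ on $\T^N$, with $\psi(x_0)=0$ and $\psi\ge\osc U+1$ outside $\mathcal U$. Let $\mathsf m(t)=\min_{K_t}(U(\cdot,t)+\psi)$, with $\min\emptyset=+\infty$. As $K$ is calibrated, $\mathsf m'\ge-C$ in the viscosity sense. By \eqref{eq:mono}, $\mathsf m(t)<U(x_0,t_0)+1$ for all $t$ in some interval $(t_0-\eta,t_0]$. For these $t$, the set $K_t$ meets $\mathcal U$, so it has positive Lebesgue measure by Lemma \ref{lem.jump}.

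Uncountably many sets of positive measure cannot be pairwise disjoint. Hence there are arbitrarily close times $t\ne t'$ with $K_t\cap K_{t'}\neq\emptyset$. At a common point, \eqref{eq:g} gives $g(s+t-t')=g(s)$ for all $s$. Thus $g$ has arbitrarily small periods, and it is constant.

{\em Case 2: $\nu_x=0$ for all $(x,t)\in K$.} Apply Lemma \ref{lem.smooth}(i) to $U$ and $v$, and average in time against $\zeta$. We get bounded smooth functions $u_k(x,t)$ and $v_k(x)$, with $F[u_k],F[v_k]\le1/k$ and $\partial_tu_k\to\partial_t\widetilde U$ uniformly. By \eqref{eq:supF}, there are points $(x_k,t_k)\in K$ where $F[(u_k+v_k)/2]\ge-1/k$.

By convexity, the three quantities $F[u_k]$, $F[v_k]$ and $F[(u_k+v_k)/2]$ tend to zero at these points. The nonlocal terms vanish there, so the gradients are bounded by coercivity. Along a subsequence, $(x_k,Du_k,Dv_k)\to(x,p,q)$ with
\[
H(x,p)=-g_1,\qquad H(x,q)=0,\qquad H\big(x,\tfrac{p+q}2\big)=-\tfrac12g_1 .
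\]
Strict convexity gives $p=q$, and so $g_1=0$.
\end{proof}

\subsection{Measures with cancellation}
Assume (C) and (R$_\alpha$), and let $L_0$ be a Lipschitz constant in $x$ for all elements of $\Omega$. For $B$ large, the continuous, convex Hamiltonian
\[
\widehat H(x,p)=\min_q\{H(x,q)+B|p-q|\}
\]
satisfies $\widehat H\le H$, with equality for $|p|\le L_0$. So the elements of $\Omega$ are supersolutions with Hamiltonian $\widehat H$, and the proof of Lemma \ref{lem.K} applies unchanged with $\widehat H$ in place of $H$. We may thus assume that $K$ is calibrated for $U$ with respect to $\widehat H$, and a fortiori with respect to $H$.

\begin{lemma}[Finite speed]\label{lem.speed}
There is $C_2$ such that $\dist(x_0,K_{t_0-h})\le C_2h$ for all $(x_0,t_0)\in K$ and $h>0$.
\end{lemma}

\begin{proof}
Suppose that a smooth $\psi$ has a strict maximum on $K$. Minimize $U-k\psi$ on $K$, use $\widehat H(x,p)\le C+B|p|$, divide by $k$ and let $k\to\infty$. This gives $\partial_t\psi-\I\psi+B|D\psi|\ge0$ at the maximum point. Consequently $-\mathbf 1_K$ is a supersolution with Hamiltonian $B|p|$.

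Now let $\psi$ be smooth on $\R^N\times\R$, with a local maximum on the lift of $K$ at $(x,t)$, and let $p=D\psi(x,t)$. Up to a constant, $\psi$ touches $-\mathbf 1_K$ from below near $(x,t)$. By the supersolution version of \eqref{eq:pointwise} and Lemma \ref{lem.jump}, the function $p\cdot z$ is $\nu_x$-integrable and
\[
\partial_t\psi(x,t)+\int p\cdot z\,\nu_x(dz)+B|p|\ge0 .
\]
Condition (C) then gives $\partial_t\psi(x,t)\ge-C|p|$.

It follows that $\mathsf m(t)=\min_{y\in K_t}\langle y-x_0\rangle_h$ satisfies $\mathsf m'\ge-C$ in the viscosity sense. Since $\mathsf m(t_0)=h$, the lemma follows from \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.any}(ii)]
Fix $R\ge1$. By \eqref{eq:supF} and \eqref{eq:gain}, for each $\delta$ there is $(x_0,t_0)\in K$ with
\[
\fint_{B_{R\delta}(x_0)}|Dw_\delta(y,t_0)|^2dy\le CR^2\omega(\delta).
\]
The functions $\xi\mapsto\delta^{-1}\big(w_\delta(x_0+\delta\xi,t_0)-w_\delta(x_0,t_0)\big)$ are uniformly Lipschitz on $B_R$, and their gradients tend to zero in $L^2$. So they tend to zero uniformly as $\delta\to0$. By \eqref{eq:app1}, the oscillation of $\widetilde U(\cdot,t_0)-v$ on $\overline B_{R\delta}(x_0)$ is at most $C\delta+o(\delta)$, with $C$ independent of $R$.

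Let $h=R\delta/C_2$. Lemma \ref{lem.speed} gives a point $y\in K_{t_0-h}\cap\overline B_{R\delta}(x_0)$. Since $\partial_t^2\widetilde U$ is bounded, \eqref{eq:g01} yields
\[
\widetilde U(y,t_0)-v(y)=g_0+hg_1+O(h^2),\qquad\widetilde U(x_0,t_0)-v(x_0)=g_0 .
\]
Divide the difference by $h$ and let $\delta\to0$. We get $|g_1|\le CC_2/R$ for every $R$, so $g_1=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Wasserstein/total variation class}\label{ex:source}
In \cite{CLLT24} the jumps may be unbounded, and only those in $B_1$ are compensated. The measures satisfy a uniform L\'evy condition and have uniformly small tails. They are continuous in total variation on annuli, and
\[
W_2^2(\nu_x|_{B_\rho},\nu_y|_{B_\rho})\le o_\rho(1)|x-y|.
\]
Assume that the data are periodic. Replace each jump $z$ with $|z|\ge1$ by its representative $\bar z\in[1,2)^N$ modulo $\Z^N$. On periodic functions, the operator becomes one of the form \eqref{eq:Levy}, plus the continuous drift $\int_{|z|\ge1}\bar z\,\nu_x(dz)$, which we include in $H$. Splitting the measures at radius $\rho$ and using \eqref{eq:T}, we see that the new measures satisfy
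\[
\mathcal T_r\le o_\rho(1)+C|\nu_x-\nu_y|(B_\rho^c)\qquad\text{for }|x-y|\le r.
\]
This gives (M2). A strictly convex Hamiltonian satisfying conditions (H0)--(H2) of \cite{CLLT24} satisfies our (H1) and (H2). So the standing assumptions cover this class.

\subsection{Measures with density}
Let $\nu_x(dz)=k(x,z)\,dz$ belong to the above class. Examples, checked in \cite{CLLT24}, are the kernels with
\[
0\le k(x,z)\le\frac C{|z|^{N+\sigma}},\qquad|k(x,z)-k(y,z)|\le\frac{C|x-y|}{|z|^{N+\sigma}},\qquad0<\sigma<2,
\]
and operators of variable order. Theorem \ref{thm.any}(i) gives convergence for every $H$ satisfying (H1) and (H2), for instance $H=a(x)|p|^m-f(x)$ with $a>0$ and $f$ merely continuous. No lower bound, symmetry or covering condition on $k$ is needed.

\subsection{L\'evy-It\^o operators}\label{ex:LI}
Let $\nu_x$ be the image under $j(x,\cdot)$ of a L\'evy measure $\nu$ with bounded support, where $j$ is as in \eqref{eq:model}. The coupling $(j(x,\cdot),j(y,\cdot))_\#\nu$ gives (M2) with $\omega(r)\le Cr$. If $\int|z|^\sigma\nu(dz)<\infty$, then (O$_\sigma$) holds by dominated convergence. Theorems \ref{thm.periodic} and \ref{thm.critical} thus give the equivalence announced in the Introduction.

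Condition (C) holds when each $\nu_x$ is symmetric. It also holds for every $\nu$ when $j(x,z)=\Sigma(x)z+O(|z|^2)$, uniformly in $x$, with $\Sigma$ bounded. Indeed, the vectors $e$ with $e\cdot z\in L^1(\nu)$ form a fixed subspace, on which $\int|e\cdot z|\,\nu(dz)\le C|e|$. Under (R$_\alpha$), these operators converge at every order.

\subsection{Singular measures with variable intensity}
Let $\nu_x(dz)=k(x,z)\nu(dz)$, where $k\ge0$ is bounded and uniformly Lipschitz in $x$. Assume that $\nu$ has bounded support and that $\int|z|^\sigma\nu(dz)<\infty$ for some $\sigma\in[1,2)$. By \eqref{eq:T}, (M2) holds with $\omega(r)\le Cr^{2-\sigma}$. Suppose that $H$ satisfies (H2) and (R$_\alpha$) with $\alpha=2-\sigma$. Then \eqref{eq:conv} holds for arbitrary $\nu$ when $\sigma\le4/3$, and for every $\sigma<2$ when the $\nu_x$ are symmetric.

We leave open the case of singular nonsymmetric measures in this class with $\sigma>4/3$. The measures of Theorem \ref{thm.periodic} are not continuous in total variation, so they do not settle it.

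\appendix
\section{Regularization of subsolutions and a priori estimates}

Let $u$ be a bounded subsolution with Hamiltonian $G$ on $\T^N\times I$, where $I$ is an open interval. For $L,\delta>0$, define
\[
W(x,t)=\sup_{y\in\R^N,\,s\in I}\Big\{u(y,s)-L\langle x-y\rangle_\delta-\frac{(t-s)^2}\delta\Big\}.
\]
This function is semiconvex, periodic and $L$-Lipschitz in $x$, and $W\ge u-L\delta$. We only consider times at distance greater than $(\delta\osc u)^{1/2}$ from $\partial I$. The supremum is then attained at some $(y,s)$. With $r=\langle x-y\rangle_\delta$, we have
\[
|t-s|\le(\delta\osc u)^{1/2},\qquad r\le\delta+\frac{\osc u}L .
\]

\begin{lemma}[Sup-convolution]\label{lem.W}
At almost every $(x,t)$ we have $p:=DW(x,t)=L(y-x)/r$. Moreover, at such a point, for all $R\ge1$ and all $\xi$ with $|\xi-y|\le Rr$,
\[
\partial_tW(x,t)-\I_\xi W(x,t)+G(y,p)\le2LR^2\omega(r).
\]
\end{lemma}

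\begin{proof}
By Alexandrov's theorem, $W$ has a second order expansion at almost every $(x,t)$. The formula for $p$ is immediate there. By the definition of $W$,
\[
u(y+z',s+\tau)-u(y,s)\le W(x+z,t+\tau)-W(x,t)+L\big(\langle x-y+z-z'\rangle_\delta-r\big).
\]
The choice $z=z'$ shows that \eqref{eq:pointwise} applies at $(y,s)$, with $a=\partial_tW(x,t)$. Next, we have the elementary inequality
\[
\langle x-y+\zeta\rangle_\delta-r-\frac{(x-y)\cdot\zeta}r\le2\ell_r(\zeta).
\]
Together with the choice $\tau=0$, it gives
\[
u(y+z',s)-u(y,s)-p\cdot z'\le W(x+z,t)-W(x,t)-p\cdot z+2L\ell_r(z-z').
\]
Integrate this against a coupling of $\nu_\xi$ and $\nu_y$, and take the infimum over couplings. By \eqref{eq:T} and (M2), $\mathcal T_r(\nu_\xi,\nu_y)\le R\omega(Rr)\le R^2\omega(r)$.
\end{proof}

For fixed $\xi$, the operator $\I_\xi$ commutes with mollification of $W$; Tonelli's theorem applies because $W$ is semiconvex. By Jensen's inequality, we obtain the following principle. If $\partial_tW-\I_\xi W+H(\xi,DW)\le A$ almost everywhere near a point, then sufficiently fine mollifications of $W$ satisfy the same inequality at that point. In particular, if it holds for all $|\xi-x|\le\delta$, these mollifications satisfy $F[\cdot]\le A$ in the classical sense.

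We also need the following consequence of (H1):
\begin{equation}\label{eq:mu}
\mu H(x,p/\mu)-H(x,p)\ge(1-\mu)(c|p|^m-C),\qquad0<\mu<1.
\end{equation}
Indeed, let $\mathsf b\in\partial_pH(x,p)$, and let $H^*$ be the Legendre transform of $H$. The left-hand side is at least $(1-\mu)H^*(x,\mathsf b)$. By (H1), $H^*(x,\mathsf b)\ge c|\mathsf b|^{m/(m-1)}-C$, and $|\mathsf b|\ge c|p|^{m-1}$ for large $p$.

\begin{lemma}[Smooth subsolutions]\label{lem.smooth}
Let $u$ be a bounded subsolution on $\T^N\times I$.
\begin{itemize}
\item[(i)] Let $J\subset I$ be an interval at positive distance from $\partial I$. There are uniformly bounded smooth functions $u_k$ on $\T^N\times J$ with $F[u_k]\le1/k$ and $u_k\ge u-1/k$, whose upper relaxed limit is at most $u$. If $u$ is uniformly continuous, then $u_k\to u$ uniformly.
\item[(ii)] If $I=\R$ and $u$ is Lipschitz, then for $\delta\in(0,1)$ there are smooth functions $u_\delta$ with $|u_\delta-u|\le C\delta$, $|Du_\delta|\le C$, and
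\[F[u_\delta(\cdot+\xi,\cdot)]\le CR^2\omega(\delta)\quad\text{for }|\xi|\le R\delta,\ R\ge1.\]
\end{itemize}
If $u$ does not depend on $t$, neither do the approximations.
\end{lemma}

\begin{proof}
(i) The function $\mu u$ is a subsolution with Hamiltonian $\mu H(x,p/\mu)$. Build $W$ from $\mu u$, with $L\ge1$ and $\delta\le1/L$. For $|\xi-x|\le\delta$, Lemma \ref{lem.W} with $R=2$, (H2) and \eqref{eq:mu} give
\[
\partial_tW-\I_\xi W+H(\xi,p)\le C\omega(r)(L+|p|^m)-(1-\mu)(c|p|^m-C).
\]
Where $|p|\ge L/2$, the first term on the right is absorbed by $(1-\mu)c|p|^m$ once $L$ is large, because $r\le C/L$. Where $|p|<L/2$, we have $r\le2\delta$, and that term is at most $1-\mu$ once $\delta$ is small. So the right-hand side is at most $C(1-\mu)$.

Choose successively $\mu$ close to $1$, $L$ large and $\delta$ small, and then mollify at a much smaller scale. The convergence statements hold because $W\ge\mu u-L\delta$ and the maximizers $(y,s)$ are uniformly close to $(x,t)$.

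(ii) Build $W$ from $u$, with $L$ twice a Lipschitz constant of $u$. Then $r\le C\delta$ and $|W-u|\le C\delta$. If $|\xi-x|\le(R+1)\delta$, then $|\xi-y|\le3Rr$. Lemma \ref{lem.W} and (H2) give $\partial_tW-\I_\xi W+H(\xi,p)\le CR^2\omega(\delta)$ for these $\xi$. Take for $u_\delta$ the mollification of $W$ at scale $\delta$.
\end{proof}

\begin{lemma}[Doubling of variables]\label{lem.double}
Let $u,v$ be bounded and uniformly continuous on $\T^N\times\R$. Assume that $u$ is a subsolution with Hamiltonian $G$, and that $v$ is a supersolution with Hamiltonian $H+C_0$ for some constant $C_0$. Let $L,\rho>0$ satisfy:
\begin{itemize}
\item[(a)] $u(y,t)-u(x,t)\le L|x-y|$ whenever $|x-y|\ge\rho$;
\item[(b)] $G(y,p)-H(x,p)-C_0>8L\omega(\rho)$ whenever $|p|=L$ and $|x-y|\le\rho$.
\end{itemize}
Then $u(y,t)-v(x,t)\le L|x-y|+\sup(u-v)$ for all $x,y,t$.
\end{lemma}

\begin{proof}
Otherwise $\mathsf M:=\sup\{u(y,t)-v(x,t)-L|x-y|\}$ equals $\sup(u-v)+4\eta$ for some $\eta>0$. As $\delta\to0$, we have $\sup(W-v)\to\mathsf M$.

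For small $\delta$, at every point of the open set $\{W-v>\mathsf M-2\eta\}$, the maximizers satisfy
\[
u(y,t)-u(x,t)>L|x-y|+\eta.
\]
By (a) and uniform continuity, $\rho_0\le|x-y|<\rho$ with $\rho_0>0$ independent of $\delta$. Hence $|p|\to L$ uniformly as $\delta\to0$. By Lemma \ref{lem.W} with $R=2$, (b) and continuity, there are $\delta,\eps>0$ such that $\sup(W-v)>\mathsf M-\eta/2$ and
\[
\partial_tW-\I_\xi W+H(\xi,DW)+C_0\le-\eps\qquad\text{for }|\xi-x|\le\delta,
\]
almost everywhere in this open set. A fine mollification $W'$ of $W$ then satisfies $F[W']+C_0\le-\eps$ on $\{W-v>\mathsf M-\eta\}$. For small $\eps'<\eps$, the function $W'-\eps'\langle t\rangle_1-v$ attains its maximum in the latter set. This contradicts the supersolution property of $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.basic}]
(i) Let $u$ be a subsolution and $v$ a supersolution, both semicontinuous up to $t=0$, with $u\le v$ at $t=0$. Let $u_k$ be given by Lemma \ref{lem.smooth}(i). The function $\mathsf m(t)=\min_x(v-u_k)$ satisfies $\mathsf m'\ge-1/k$ in the viscosity sense. Using \eqref{eq:mono} and letting $k\to\infty$, we find that $\max_x(u-v)$ is nonincreasing for $t>0$. Upper semicontinuity at $t=0$ gives $u\le v$.

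For smooth $u_0$, the functions $u_0\pm C_0t$ are barriers when $C_0$ is large. Perron's method gives a solution, and comparison shows that it is continuous and $C_0$-Lipschitz in $t$. General data are reached by uniform approximation.
\smallskip

(ii) By nonexpansiveness we may take $u_0$ smooth. Fix $t>0$ and set $w=S_tu_0-\min S_tu_0$. By the Lipschitz bound in time, $w$ is a stationary subsolution with Hamiltonian $H-C_0$ and a stationary supersolution with Hamiltonian $H+C_0$.

We apply Lemma \ref{lem.double} to $\mu w$ and $w$, with $G=\mu H(x,p/\mu)-\mu C_0$. Here $\sup(\mu w-w)=0$, and (a) holds with $\rho=(1+\osc w)/L$. Whenever (b) holds, we get
\begin{equation}\label{eq:osc}
\mu w(y)-w(x)\le L|x-y|.
\end{equation}
First fix $\mu$ small. By (H1), the left-hand side of (b) is at least $L^m-C$. Since $\omega$ is bounded, (b) holds for some $L$ independent of $w$, and \eqref{eq:osc} gives $\osc w\le C$.

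Now let $\mu<1$ be arbitrary. We have $\rho\le C/L$, so \eqref{eq:mu} and (H2) show that (b) holds for some $L=L_\mu$ independent of $w$. Thus $w(y)-w(x)\le C(1-\mu)+L_\mu|x-y|$. This is a modulus of continuity independent of $t$.

Finally, $\max S_t0$ is subadditive in $t$, $\min S_t0$ is superadditive, and their difference is bounded. By Fekete's lemma, there is $\bar c$ with $\min S_t0\le-\bar ct\le\max S_t0$ for all $t$. Hence $S_tu_0+\bar ct$ is bounded for every $u_0$.
\smallskip

(iii) Let $u$ be a bounded, uniformly continuous solution on $\T^N\times\R$, and set
\[
e(L)=\sup_{x,y,t}\{u(y,t)-u(x,t)-L|x-y|\}.
\]
Then $e(L)\to0$ as $L\to\infty$. We claim that there is $\Lambda$, depending only on the data, such that for $L\ge1$, $0<\theta\le1$ and $E>0$,
\begin{equation}\label{eq:iter}
e(L)\le E\ \text{ and }\ \Lambda\,\omega(E/\theta)\le\theta^2\quad\Longrightarrow\quad e\big((1+2\theta)L\big)\le E/2 .
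\end{equation}
Put $\rho=E/\theta$ and $L_i=(1+i\theta)L$ for $i=1,2$. Build $W$ from $u$ with slope $L_1$. Its maximizers satisfy $\theta L|x-y|\le E+o_\delta(1)$, so $r\le2\rho$ for small $\delta$. By Lemma \ref{lem.W}, (H2) and mollification, for each $\eta>0$ there is a smooth, uniformly continuous $\tilde u$ with
\[
|D\tilde u|\le L_1,\qquad u-\eta\le\tilde u\le u+E+\eta,\qquad F[\tilde u]\le CL^m\omega(\rho).
\]
The function $V=(u+\tilde u)/2$ is then a subsolution with Hamiltonian
\[
G(x,p)=\min_{|q|\le L_1}\tfrac12\big(H(x,2p-q)+H(x,q)\big)-CL^m\omega(\rho).
\]
We apply Lemma \ref{lem.double} to $V$ and $u$, with slope $L_2$ and $C_0=0$. Condition (a) holds because $V(y,t)-V(x,t)\le L_1|x-y|+E/2$. If $|p|=L_2$ and $|q|\le L_1$, then $|p-q|\ge\theta L$, and $1+|2p-q|+|q|$ is comparable to $L$. So (R$_\alpha$) and (H2) give
\[
G(y,p)-H(x,p)\ge L^m\big(c\theta^2-C\omega(\rho)\big)\qquad\text{for }|x-y|\le\rho .
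\]
Thus (b) holds if $\Lambda$ is large. Since $u-\eta/2\le V\le u+(E+\eta)/2$, the lemma yields $e(L_2)\le E/2+\eta$. This proves \eqref{eq:iter}.

Take $E_k=2^{-k}$ and $\theta_k=2^{-\alpha k/4}$. As $\omega(r)\le Cr^\alpha$, there is $k_0$ such that $\Lambda\omega(E_k/\theta_k)\le\theta_k^2$ for all $k\ge k_0$. Choose $L\ge1$ with $e(L)\le E_{k_0}$ and iterate \eqref{eq:iter}. We obtain $e(L_\infty)=0$ for $L_\infty=L\prod_{k\ge k_0}(1+2\theta_k)<\infty$.
\end{proof}

\end{document}
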